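# Pseudo-likelihood-based $M$-estimation of random graphs with dependent edges: optimal rates without weak dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stewart and Schweinberger bounded the error of pseudo-likelihood-based $M$-estimators, computed from a single random graph, by a quantity proportional to $(1+D_N)\,|||\mathcal D_N|||_2$. Here $D_N$ is the maximum degree of the conditional independence graph and $\mathcal D_N$ is a coupling matrix. We replace this factor by $\sqrt{1+\kappa_N}$, where $\kappa_N\le D_N$ measures local interaction strength, and show that no estimator can improve on the square root in general. For generalized $\beta$-models with bounded parameters and non-negative brokerage, a trimmed pseudo-likelihood estimator attains the minimax rate $\sqrt{\log N/N^{1-\alpha}}$ at every level of sparsity $\alpha<1$, under arbitrary overlap of subpopulations, with neighborhoods of size up to $\sqrt N/2$. For brokerage of either sign, consistent estimation is possible exactly when the number of brokered edges diverges. We also establish convergence rates for an edge-and-triangle model with $N+1$ parameters.

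## 1. Introduction

A network is typically observed once, its edges are dependent, and its nodes are heterogeneous. Models that reflect these features have many parameters and intractable likelihood functions, which makes the pseudo-likelihood of Besag [2] a natural tool.

When edges are independent, as in the $\beta$-model, the theory is well developed [6, 10]. For dependent edges and parameter vectors of increasing dimension, the closest earlier work is that of Stewart and Schweinberger [21]. Their Theorem 2 bounds the $\ell_\infty$-error of pseudo-likelihood-based $M$-estimators of $p$ parameters by

$$\sqrt{96}\;\widetilde\Lambda_N\,(1+D_N)\,|||\mathcal D_N|||_2\,\Psi_N\sqrt{\log\max\{N,p\}}.\tag{1.1}$$

Here $\widetilde\Lambda_N$ bounds an inverse Hessian, $\Psi_N$ measures the smoothness of the sufficient statistics, and $|||\mathcal D_N|||_2\ge1$ measures how far dependence propagates.

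### 1.1. Three questions

The bound (1.1) raises three questions.

- **I.** Does pseudo-likelihood estimation require dependence to decay?
- **II.** What is the correct price of local dependence?
- **III.** When, and at what rate, can the generalized $\beta$-models of [21] be estimated?

For special models, the first question has a negative answer. Examples are Ising models [4, 11, 8], sparse logistic regression with pairwise [17] or bounded-degree higher-order interactions [16], and two-parameter cubic models [18]. Deb [9] proves limit theorems in fixed dimension without high-temperature conditions. Stewart [20] obtains rates in increasing dimension for local dependence models. These results do not cover the general exponential families of [21]. We answer all three questions.

### 1.2. Computational scalability and statistical guarantees

Theorem 1 replaces (1.1) by

$$\sqrt{24}\;\widetilde\Lambda_N\sqrt{1+5\kappa_N}\;\Psi_N\sqrt{\log\max\{N,p\}},\qquad \kappa_N\le D_N.\tag{1.2}$$

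The bound (1.2) is always smaller than (1.1), and Proposition 1 shows that its dependence on $\kappa_N$ and $D_N$ is optimal. Since $\kappa_N$ can be bounded when $D_N$ is of order $N$, the result covers models for which (1.1) diverges (Corollary 1).

For generalized $\beta$-models with bounded parameters and non-negative brokerage, the results compare as follows.

| | [21, Corollaries 2–3] | Corollary 2 (trimmed estimator) |
|---|---|---|
| Sparsity | $\alpha<1/2$ | $N^{1-\alpha}/\log N\to\infty$ |
| Neighborhood size | $O(\log N)$ at most | up to $\sqrt N/2$ |
| Overlap | growth condition | arbitrary |
| Rate | $\sqrt{\log N/N^{1-2\alpha}}$ times $D_N^{14}$ or $e^{AD_N^3}$ | $\sqrt{\log N/N^{1-\alpha}}$ |

Theorem 3 shows that the rate and the range of sparsity are optimal, and that the neighborhood size is optimal up to a factor of order $\sqrt{\log N}$. If brokerage may be strongly negative, the threshold for the neighborhood size drops to order $\log N$. All estimators are based on concave objective functions that do not involve the normalizing constant.

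### 1.3. Structure

Section 2 describes the models. Section 3 states the results and proves the general ones. The appendices contain the proofs for the applications.

### 1.4. Notation

Let $X\in\{0,1\}^M$, $M=\binom N2$, be a random graph on $\{1,\dots,N\}$. Pairs of nodes are indexed by $m,l,e$ or by $ij$. Let $x^{m,t}$ be $x$ with $x_m$ set to $t$, and put $\partial_mF(x)=F(x^{m,1})-F(x^{m,0})$.

We write $|||\cdot|||_q$ for induced matrix norms, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf e_k$ for unit vectors, and $\mathcal B(\theta,\epsilon)$ for open $\ell_\infty$-balls. The logistic function $\sigma(t)=1/(1+e^{-t})$ satisfies
$$e^{-|t|}/4\le\sigma'(t)\le\min\{1/4,e^{-|t|}\}.$$
Constants $c,C>0$ may change from line to line and are universal unless stated otherwise.

## 2. Probabilistic framework

### 2.1. Parameterizations

Consider an exponential family
$$f_\theta(x)\propto a(x)\exp\langle\theta,s(x)\rangle,\qquad\theta\in\mathbb R^p,$$
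with $a>0$, so that all conditional probabilities are defined. Put
$$\pi_m(\theta;x)=\mathbb P_\theta(X_m=1\mid X_{-m}=x_{-m})=\sigma\big(\partial_m\log a(x)+\langle\theta,\partial_ms(x)\rangle\big)$$
and $v_m=\pi_m(1-\pi_m)$. The pseudo-loglikelihood $\sum_m\log f_\theta(x_m\mid x_{-m})$ has gradient and negative Hessian

$$g(\theta;x)=\sum_m(x_m-\pi_m)\,\partial_ms,\qquad H(\theta;x)=\sum_mv_m\,\partial_ms\,(\partial_ms)^\top.$$

Since $v_m>0$, the matrix $H(\theta;x)$ is positive definite either for all $\theta$ or for none. The data-generating parameter is $\theta^\star$. Unless indicated, $\mathbb P,\mathbb E,\pi_m,v_m$ refer to $\theta^\star$.

### 2.2. Model A: edge-and-triangle model with heterogeneous nodes

Let $a\equiv1$, let $s_1,\dots,s_N$ be the degrees, and let $s_{N+1}$ be the number of triangles divided by $N$. Setting $\theta_1=\dots=\theta_N$ gives the model of Chatterjee and Diaconis [5].

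### 2.3. Model B: generalized $\beta$-model with dependent edges

This model comprises Models 2 and 3 of [21]. Known subpopulations of size at least $3$ cover the nodes. The neighborhood $\mathcal N_i$ consists of the other nodes that share a subpopulation with $i$, and $d=\max_i|\mathcal N_i|$.

A pair $ij$ is *close* if $\mathcal N_i\cap\mathcal N_j\ne\emptyset$ and *distant* otherwise. Pairs with $j\in\mathcal N_i$ are close and are called *internal*. The other close pairs are *bridging*. Let $n_i$ be the number of nodes close to $i$, and let $Q$ be the number of close pairs. Then $2\le n_i\le d^2$ and $Q\ge\max\{N,d^2/2\}$.

The statistics are the degrees and the number of brokered edges,
$$b(x)=\sum_{i<j}b_{ij}(x),\qquad b_{ij}(x)=x_{ij}\Big(1-\prod_{h\in\mathcal N_i\cap\mathcal N_j}(1-x_{ih}x_{jh})\Big).$$
We call $\{ih,jh\}$, for $h\in\mathcal N_i\cap\mathcal N_j$, a *wedge* of $ij$. The function $a$ contains a factor $N^{-\alpha}$ for each edge between distant nodes, where $\alpha\in[0,1]$ is known and may depend on $N$. Put
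$$\lambda=N^{1-\alpha},\qquad\varepsilon_N=\sqrt{\log N/\lambda}.$$

In both models we write $\Delta_m=\partial_ms_{N+1}$ and $\zeta=\theta^\star_{N+1}$.

## 3. Statistical guarantees

### 3.1. Controlling dependence and smoothness

As in [21], let $\Xi_{k,m}=\max_x|\partial_ms_k(x)|$ and $\Psi_N=\max_k\|\Xi_k\|_2$. Two variables $m\neq l$ are adjacent in the conditional independence graph if $\partial_l\partial_m\log a$ or $\partial_l\partial_ms$ is not identically zero. The maximum degree of this graph is $D_N$.

Define symmetric matrices $J^{(k)}$ with zero diagonal by
$$J^{(k)}_{ml}=\max_x\ \max\Big\{|\partial_l\pi_m|,\ |\partial_m\pi_l|,\ \frac{|\partial_l\partial_ms_k|}{\Xi_{k,m}+\Xi_{k,l}}\Big\},$$
where $0/0=0$, and put
$$\kappa_N=\max_k|||J^{(k)}|||_\infty.$$
The entries lie in $[0,1]$ and vanish for non-adjacent variables. Hence $\kappa_N\le D_N$.

Let $L=3\log\max\{N,p\}$ and $V_k=\max_xH_{kk}(\theta^\star;x)$, and define
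$$\gamma_k^\star=\min\Big\{\sqrt{2(1+5\kappa_N)L}\,\|\Xi_k\|_2,\ \ \sqrt{2(1+D_N)V_kL}+\tfrac13(1+D_N)\|\Xi_k\|_\infty L\Big\}.$$
The second expression is useful for sparse graphs, where $V_k$ can be much smaller than $\|\Xi_k\|_2^2$.

### 3.2. Pseudo-likelihood-based $M$-estimators

For $\gamma\in[0,\infty)^p$ and $\epsilon^\star>0$, let
$$\widetilde\Theta(\gamma)=\{\theta:|g_k(\theta;X)|\le\gamma_k\text{ for all }k\},$$
$$\Phi(x)=\sup_{\theta\in\mathcal B(\theta^\star,\epsilon^\star)}|||H(\theta;x)^{-1}\operatorname{diag}(\gamma)|||_\infty,$$
with $\Phi(x)=\infty$ if $H$ is singular.

**Theorem 1.** *Let $\gamma_k\ge\gamma_k^\star$ for all $k$. With probability at least $1-2/\max\{N,p\}^2$, both of the following hold.*

1. *The set $\widetilde\Theta(\gamma)$ contains $\theta^\star$.*
2. *If $2\Phi(X)<\epsilon^\star$, then the maximum pseudo-likelihood estimator exists and is unique, and every $\theta\in\widetilde\Theta(\gamma)$ satisfies $\|\theta-\theta^\star\|_\infty\le2\Phi(X)$.*

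In [21], $\widetilde\Lambda_N$ bounds $|||H(\theta;x)^{-1}|||_\infty$ for $\theta\in\mathcal B(\theta^\star,\epsilon^\star)$ and $x$ in a set of high probability. On that set, the choice $\gamma_k=\sqrt{2(1+5\kappa_N)L}\,\Psi_N$ gives (1.2). The larger tolerance used in [21] gives back (1.1).

The proof uses three lemmas. The first is a directional version of [21, Lemmas 1–2].

**Lemma 1.** *Let $\ell:\mathbb R^p\to\mathbb R$ be smooth with $H=-\nabla^2\ell$ positive definite everywhere. Suppose that $\|H(\theta)^{-1}z\|_\infty\le r<\epsilon$ on $\mathcal B(\theta^\star,\epsilon)$. Then $\nabla\ell(\theta)=\nabla\ell(\theta^\star)-z$ has exactly one solution, and it satisfies $\|\theta-\theta^\star\|_\infty\le r$.*

**Proof.** Solve $\dot\theta(t)=H(\theta(t))^{-1}z$ with $\theta(0)=\theta^\star$. The speed is at most $r$ inside the ball, so the solution exists on $[0,1]$ and stays within distance $r$ of $\theta^\star$. Since $\frac{d}{dt}\nabla\ell(\theta(t))=-z$, the point $\theta(1)$ solves the equation. Strict concavity gives uniqueness. ∎

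The second lemma is the known Gaussian concentration inequality under Dobrushin's condition [14, 7]. We include a proof to fix the constant.

**Lemma 2.** *Let $Y$ have a positive distribution on $\{0,1\}^n$ whose conditional probabilities satisfy $|\partial_l\pi_m|\le J_{ml}$, where $J$ is symmetric with row sums at most $\rho<1$. If $|\partial_lF|\le\delta_l$ for all $l$, then*
$$\mathbb E\,e^{t(F(Y)-\mathbb EF(Y))}\le\exp\Big(\frac{t^2\|\delta\|_2^2}{8(1-\rho)^2}\Big).$$

**Proof.** Fix $i$ and $y_1,\dots,y_{i-1}$. Run two Gibbs samplers on the coordinates above $i$, one with $y_i=0$ and one with $y_i=1$. At each step, update the same uniformly chosen coordinate in both, using an optimal coupling. A stationary distribution of the joint chain couples the two conditional laws.

By stationarity, its disagreement probabilities satisfy $q_m\le\sum_lJ_{ml}q_l$ for $m>i$. Thus $q\le\mathbf e_i+Jq$, and so $q\le(I-J)^{-1}\mathbf e_i$. The $i$th increment of the Doob martingale of $F$ therefore has conditional range at most $((I-J)^{-1}\delta)_i$. Apply Hoeffding's lemma to each increment and use $|||(I-J)^{-1}|||_2\le1/(1-\rho)$. ∎

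The third lemma is the main step. Conditioning on some variables to make the others weakly dependent is the idea of Dagan et al. [8] for Ising models, and is related to Besag's coding method [1]. The partition argument is due to Lovász [15], and the use of Hölder's inequality follows Janson [13].

**Lemma 3.** *For each $k$, $\ \mathbb P(|g_k(\theta^\star;X)|>\gamma_k^\star)\le2e^{-L}$.*

**Proof.** Drop the index $k$. Put $u_m=\partial_ms_k$ and $Z_m=u_m(X_m-\pi_m)$. Let $Z_S=\sum_{m\in S}Z_m$ and $Z=\sum_mZ_m$. Since $u_m$ does not depend on $X_m$, we have $\mathbb E[Z_S\mid X_{S^c}]=0$ for every $S$.

**Step 1: Partitioning.** Let $r=\lfloor5\kappa_N\rfloor+1$. Choose a partition of the variables into $r$ classes, possibly empty, that minimizes $\sum_S\sum_{m,l\in S}J_{ml}$. Moving one variable cannot decrease this sum, so
$$\sum_{l\in S}J_{ml}\le\kappa_N/r\le1/5\qquad(m\in S).$$

**Step 2: Concentration within a class.** We have $|\partial_lZ_l|\le\Xi_l$. For $m\ne l$, the product rule gives
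$$|\partial_lZ_m|\le|\partial_lu_m|+\Xi_m|\partial_l\pi_m|\le J_{ml}(2\Xi_m+\Xi_l).$$
Hence the vector $(\max|\partial_lZ_S|)_{l\in S}$ has Euclidean norm at most $\frac85\|\Xi_S\|_2$. The law of $X_S$ given $X_{S^c}$ satisfies Lemma 2 with $\rho=1/5$. Therefore
$$\mathbb E\,e^{tZ_S}\le\exp(t^2\|\Xi_S\|_2^2/2).$$

**Step 3: Combining classes.** By Hölder's inequality,
$$\mathbb E\,e^{tZ}\le\prod_S\big(\mathbb E\,e^{rtZ_S}\big)^{1/r}\le\exp(rt^2\|\Xi\|_2^2/2).$$
Chernoff's bound proves the claim for the first expression in $\gamma_k^\star$.

**Step 4: The second expression.** Now take a proper coloring of the conditional independence graph with $r=1+D_N$ colors. Given $X_{S^c}$, the terms $Z_m$ in a color class $S$ are independent and centered, with variances $v_mu_m^2$, and are bounded by $h=\|\Xi\|_\infty$. Let $\psi(t)=t^2/(2(1-h|t|/3))$ for $h|t|<3$. Bernstein's bound on the moment generating function gives
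$$\mathbb E\exp\Big(tZ_S-\psi(t)\sum_{m\in S}v_mu_m^2\Big)\le1.$$
Hölder's inequality yields $\mathbb E\exp\big((tZ-\psi(t)H_{kk}(\theta^\star;X))/r\big)\le1$. Hence
$$\log\mathbb E\,e^{tZ}\le\frac{rV_kt^2}{2(1-rh|t|/3)}\qquad(rh|t|<3).$$
This implies $\mathbb P(|Z|>\sqrt{2rV_kL}+rhL/3)\le2e^{-L}$ by [3, Section 2.4]. ∎

**Proof of Theorem 1.** Lemma 3 and a union bound give statement 1 with the stated probability. On that event, suppose that $2\Phi(X)<\epsilon^\star$. For $\theta\in\widetilde\Theta(\gamma)$, the vector $z=g(\theta^\star;X)-g(\theta;X)$ satisfies $|z_k|\le2\gamma_k$, so Lemma 1 gives $\|\theta-\theta^\star\|_\infty\le2\Phi(X)$. Lemma 1 with $z=g(\theta^\star;X)$ gives existence and uniqueness of the maximizer. ∎

### 3.3. Example: the square root is necessary

We use the following consequence of Tsybakov [22, Theorem 2.5].

**(F)** Let $\theta^{(0)},\dots,\theta^{(r)}$, $r\ge2$, have pairwise distances at least $h$. Suppose that $\mathrm{KL}(\mathbb P_{\theta^{(j)}}\|\mathbb P_{\theta^{(0)}})\le(\log r)/16$ for all $j$. Then every estimator errs by at least $h/2$ with probability at least $1/4$ under some $\theta^{(j)}$.

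**Proposition 1.** *Let $D\ge0$, $p\ge2$ and $n\ge\log p$ be integers with $pn(1+D)\le M$. There is a model with $\kappa_N=D_N=D$ such that*
$$\widetilde\Lambda_N\Psi_N\le C/\sqrt{n(1+D)}$$
*for $\epsilon^\star=1$, all $x$ and all $\|\theta^\star\|_\infty\le1$, while every estimator $\widehat\theta$ satisfies*
$$\sup_{\|\theta\|_\infty\le1}\mathbb P_\theta\Big(\|\widehat\theta-\theta\|_\infty\ge\sqrt{\log p/(8n)}\Big)\ge1/4.$$

**Proof.** Form $p$ groups of $n$ blocks, all blocks being disjoint and containing $1+D$ variables. Let $a\equiv1$, and let $s_k$ count the blocks of group $k$ that contain an odd number of edges.

Within a block of group $k$, we have $|\partial_ms_k|=1$ and $|\partial_l\partial_ms_k|=2$. Thus $\kappa_N=D_N=D$, $\Psi_N^2=n(1+D)$, and $H=n(1+D)\operatorname{diag}(\sigma'(\theta_k))$. This proves the first claim.

The block parities are sufficient and are independent Bernoulli$(\sigma(\theta_k))$ variables. Hence $\mathrm{KL}(\mathbb P_{h\mathbf e_k}\|\mathbb P_0)\le nh^2/8$. Apply (F) with $h^2=\log p/(2n)$. ∎

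When $\log p$ is of order $\log N$, this lower bound matches (1.2) up to a constant, uniformly in $D$.

### 3.4. Applications

We begin with Model A, for which $D_N=2(N-2)$ and (1.1) diverges.

**Corollary 1 (Edge-and-triangle model).** *Fix $B\ge1$. Suppose that $\|\theta^\star\|_\infty\le B$ and that the empirical variance of $\theta_1^\star,\dots,\theta_N^\star$ is at least $1/B$. For $N\ge N_0(B)$, with probability at least $1-2/N^2$, the maximum pseudo-likelihood estimator $\widetilde\theta$ exists and satisfies*
$$\|\widetilde\theta-\theta^\star\|_\infty\le C(B)\sqrt{\log N/N}.$$

No high-temperature condition is needed. The heterogeneity condition excludes the homogeneous model, in which pseudo-likelihood can be ill-conditioned [18]. Irregularity plays a similar role in two-parameter Ising models [11].

We turn to Model B. We replace the restrictions of [21] on neighborhoods and overlap by a single condition.

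**Condition (C).** $\max_in_i\le N/4$.

Condition (C) holds under arbitrary overlap if $d\le\sqrt N/2$. Besides the ordinary maximum pseudo-likelihood estimator, consider the *trimmed estimator*, which maximizes $\sum_mw_m(x)\log f_\theta(x_m\mid x_{-m})$ with
$$w_m(x)=\begin{cases}1&m\text{ distant},\\ w\,\mathbb 1(\Delta_m(x)\le4)&m\text{ close},\end{cases}\qquad w=\min\{1,\lambda/d^2\}.$$
It is a weighted logistic regression with observable weights.

We say that an estimator *has error at most $R$* if either $R\ge1$, or it exists, is unique, and lies within $\ell_\infty$-distance $R$ of $\theta^\star$. We set $1/0=\infty$.

**Theorem 2.** *Consider Model B under Condition (C). Let $\|\theta^\star\|_\infty\le B$, $\tau=e^{B+1}$ and $\eta\in(0,1)$.*

*(a) With probability at least $1-\eta-4/N^2$, the trimmed estimator has error at most*
$$C\tau^{20}\Big(\varepsilon_N+\frac1{\sqrt{\eta\,b(X)}}\Big).$$

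*(b) If $d^2\le\lambda$, then with probability at least $1-6/N^2$, the ordinary estimator has error at most*
$$C\tau^{20}\Big(\varepsilon_N+\frac{d^{5/2}\sqrt{N\log N}}{b(X)}\Big).$$

*(c) If $d^2\le\lambda$ and $\zeta\ge0$, then with probability at least $1-\eta-4/N^2$, the ordinary estimator has error at most*
$$C\tau^{20}\Big(\varepsilon_N+\frac{\sqrt{Q\min\{d,1/\zeta\}/\eta}}{b(X)}\Big).$$

In part (a), the subpopulations enter only through the observed number of brokered edges. That number is bounded below as follows.

**Proposition 2.** *Consider Model B with $\|\theta^\star\|_\infty\le B$ and $\tau=e^{B+1}$.*

*(a) If $\zeta\ge0$, then $b(X)\ge Q/(2\tau^6)$ with probability at least $1-34\tau^6/\sqrt N$.*

*(b) Let $\mu=N\sigma(-(2+\bar\Delta)B)^3/(3d+3)$, where $\bar\Delta=\max_{m,x}\Delta_m(x)\le2d-1$. For either sign of $\zeta$, we have $b(X)\ge\mu$ with probability at least $1-e^{-\mu/8}$.*

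**Corollary 2 (Generalized $\beta$-models).** *Fix $B>0$. Assume Condition (C), $\|\theta^\star\|_\infty\le B$ and $\varepsilon_N\to0$.*

*(a) If $\zeta\ge0$, the trimmed estimator has error $O(\varepsilon_N)$ with probability tending to one. So does the ordinary estimator if, in addition, $d^2\le\lambda$ and either $\zeta$ or $\sum_i|\mathcal N_i|/(Nd)$ is bounded away from zero.*

*(b) For either sign of $\zeta$, the trimmed estimator is consistent if $b(X)\to\infty$ in probability. This holds whenever $d\le(\log N)/(7B)$.*

*Remark.* Corollaries 2–3 of [21] assume $\alpha+\vartheta<1/2$, $D_N=O(\log N)$ and $12(3+D_N)\|\theta^\star\|_\infty\le\vartheta\log N+O(1)$. The supplement of [21] shows that $d\le D_N$ and $\bar\Delta\le1+D_N$. Under these assumptions, Theorem 2(b) and Proposition 2(b) give the ordinary estimator, for either sign of $\zeta$, the rate
$$N^{\vartheta/3}\big(N^{\alpha/2}+D_N^{7/2}N^{\vartheta/4}\big)\sqrt{\log N/N}.$$
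This holds under arbitrary overlap. It improves the rate $D_N^{14}N^{\alpha+\vartheta}\sqrt{\log N/N}$ obtained in [21] without overlap.

The next result describes the limits of estimation.

**Theorem 3.** *Consider Model B, and let $\Theta_+=\{\theta:\|\theta\|_\infty\le1,\ \theta_{N+1}\ge0\}$.*

*(a) If $\max_in_i\le\lambda$, then every estimator satisfies*
$$\sup_{\theta\in\Theta_+}\mathbb P_\theta\big(\|\widehat\theta-\theta\|_\infty\ge\min\{1,\varepsilon_N\}/10\big)\ge1/4.$$

*(b) Fix $t>0$. If $b(X)$ does not tend to infinity in probability under a sequence $\theta^\star$, then no estimator is consistent under both $\theta^\star$ and $\theta^\star-t\mathbf e_{N+1}$.*

*(c) If the subpopulations are disjoint and have sizes at least $4\log N$, and $\theta^\star=(8,\dots,8,-16)$, then $\mathbb P(b(X)=0)\to1$.*

*(d) Along a sequence $N\to\infty$, there are subpopulations with $d=O(\sqrt{N\log N})$ for which no estimator is consistent throughout $\Theta_+$.*

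Parts (b) and (c) show that the sign condition in Corollary 2(a) cannot be removed. For fixed $B\ge17$, the largest neighborhood size that guarantees consistent estimation over $\|\theta\|_\infty\le B$ is of order exactly $\log N$.

We have not determined whether the ordinary estimator attains the rate $\varepsilon_N$ in every case in which the trimmed estimator does. The factor $\sqrt{\log N}$ between Condition (C) and Theorem 3(d) also remains.

## Appendix A. Bounding inverse Hessians

In Models A and B, a weighted negative Hessian has the form
$$H=\begin{pmatrix}A&\mathbf c\\ \mathbf c^\top&W\end{pmatrix},$$
where, with $\omega_m=w_mv_m(\theta;x)$,
$$(Ay)_i=\sum_{j\ne i}\omega_{ij}(y_i+y_j),\qquad c_i=\sum_{j\ne i}\omega_{ij}\Delta_{ij},\qquad W=\sum_m\omega_m\Delta_m^2.$$
As in [21], we use the Schur complement. If $A$ is invertible, it equals

$$\xi=W-\mathbf c^\top A^{-1}\mathbf c=\min_y\sum_{i<j}\omega_{ij}(\Delta_{ij}-y_i-y_j)^2,\tag{A.1}$$

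and the minimum is attained at $y=A^{-1}\mathbf c$.

Suppose that $\xi>0$ and write $z=(z',z_{N+1})$. The last coordinate of $H^{-1}z$ is $t=(z_{N+1}-\mathbf c^\top A^{-1}z')/\xi$, and the other coordinates are $A^{-1}z'-tA^{-1}\mathbf c$. With $K=|||A^{-1}|||_\infty$, we obtain

$$\|H^{-1}z\|_\infty\le(1+K\|\mathbf c\|_\infty)\Big[\Big(1+\frac{\|\mathbf c\|_1}{\xi}\Big)K\|z'\|_\infty+\frac{|z_{N+1}|}{\xi}\Big].\tag{A.2}$$

The next lemma is in the spirit of Hillar, Lin and Wibisono [12], but allows a fraction of the weights to vanish.

**Lemma 4.** *Let $N\ge8$ and $\nu>0$. Suppose that for each $i$, all but at most $N/4$ of the weights $\omega_{ij}$ are at least $\nu/N$. If $\max_iA_{ii}\le\bar A$, then $A$ is invertible and $K\le(4/\nu)(1+\bar A/\nu)$.*

**Proof.** Let $F_i=\{k\ne i:\omega_{ik}\ge\nu/N\}$. Then $|F_i|\ge N/2$ and $|F_i\cap F_j|\ge N/4$.

Let $z=Ay$. After changing signs, we may assume that $y_i=\|y\|_\infty$ for some $i$. Let $y_j$ be the smallest coordinate and put $t=y_i+y_j\ge0$. Since $y_i+y_k\ge t$ for all $k$, we have $z_i\ge\nu t/2$. Moreover,
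$$z_i\ge\frac\nu N\sum_{k\in F_i}(y_i+y_k),\qquad z_j\le\bar At-\frac\nu N\sum_{k\in F_j}(y_i-y_k),$$
and all summands are non-negative. Restricting both sums to $F_i\cap F_j$ and subtracting gives
$$\nu\|y\|_\infty/2\le z_i-z_j+\bar At\le2(1+\bar A/\nu)\|z\|_\infty.\qquad∎$$

## Appendix B. Proof of Corollary 1

Constants in this appendix may depend on $B$. Each pair $m$ shares a node with $2(N-2)$ other pairs $l$. For these, $|\partial_l\pi_m|\le B/(4N)$ and $|\partial_l\partial_ms_{N+1}|\le1/N$. Since $\Xi_{N+1,m}=(N-2)/N$, we obtain $\kappa_N\le\max\{1,B/2\}$.

We may therefore apply Theorem 1 with $\epsilon^\star=1$, with $\gamma_i=C\sqrt{N\log N}$ for $i\le N$, and with $\gamma_{N+1}=CN\sqrt{\log N}$. We work on its event.

Identify $X$ with its adjacency matrix. Put $\Pi=\mathbf 1\mathbf 1^\top/N$, $P=I-\Pi$ and $\varsigma=|||XP|||_2/N$.

**Bounding $\varsigma$ from below.** We have $\Pi X^2\Pi=Nu\mathbf 1\mathbf 1^\top$ for some $u\in[0,1]$. Since $X^2-\Pi X^2\Pi=PX^2+\Pi X^2P$ and $\|X\|_F\le N$,
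$$\|X^2/N-u\mathbf 1\mathbf 1^\top\|_F\le2\varsigma N.$$
Let $\varphi_i=\sum_{j=1}^N\sigma(\theta_i^\star+\theta_j^\star+\zeta u)$. The degree of node $i$ equals
$$g_i(\theta^\star;X)+\sum_{j\ne i}\sigma\big(\theta_i^\star+\theta_j^\star+\zeta(X^2)_{ij}/N\big).$$
The Cauchy–Schwarz inequality therefore gives
$$\|X\mathbf 1-\varphi\|_2\le CN\sqrt{\log N}+C\varsigma N^{3/2}.$$
Also $\|PX\mathbf 1\|_2\le\varsigma N^{3/2}$. On the other hand, $|\varphi_i-\varphi_j|\ge cN|\theta^\star_i-\theta^\star_j|$, so the variance condition implies $\|P\varphi\|_2\ge cN^{3/2}$. These three bounds show that $\varsigma\ge c$ for large $N$.

**Bounding $\Phi(X)$.** On $\mathcal B(\theta^\star,1)$, all $\omega_{ij}$ lie in $[c,1/4]$. Hence $K\le C/N$ by Lemma 4, and $\|\mathbf c\|_\infty\le N$. In particular, $y=A^{-1}\mathbf c$ has bounded coordinates.

The matrix $R=X^2/N-y\mathbf 1^\top-\mathbf 1y^\top$ thus has bounded diagonal entries, and
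$$\|R\|_F\ge|||PRP|||_2=|||XP|||_2^2/N=\varsigma^2N.$$
By (A.1), $\xi\ge c(\varsigma^4N^2-CN)\ge cN^2$ for large $N$. Now (A.2) gives $\Phi(X)\le C\sqrt{\log N/N}$, and Theorem 1 completes the proof. ∎

## Appendix C. Proofs of Theorem 2, Proposition 2 and Corollary 2

### C.1. Bounding changes of the brokerage statistic

Write $\Delta_{ml}=\partial_m\partial_lb$ for $m\ne l$. The quantities $\Delta_m$ and $\Delta_{ml}$ are integers.

**Lemma 5.** *For every graph $x$:*

1. *$0\le\Delta_m\le2d-1$. If $m$ is distant, then $\Delta_m=0$. If $m$ is bridging, then $\Delta_m\le1$ and $\Delta_m$ depends only on internal variables.*
2. *$\sum_mx_m\Delta_m\le3b(x)$.*
3. *At least $b(x)/2$ pairs satisfy $1\le\Delta_m\le4$.*
4. *$\Delta_{ml}\le3$.*
5. *$\sum_{m\ne l}x_mx_l|\Delta_{ml}|\le8b(x)$.*

**Proof.** (1) Each $b_e$ is increasing and $\{0,1\}$-valued, and wedges consist of internal pairs. An internal variable $x_{ij}$ occurs only in $b_{ij}$, in $b_{ik}$ for $k\in\mathcal N_j\setminus\{i\}$, and in $b_{jk}$ for $k\in\mathcal N_i\setminus\{j\}$. A bridging variable occurs only in its own term, and a distant variable in none.

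(2) If $x_m\partial_mb_e=1$, then $b_e(x)=1$ and $m$ is a side of every triangle that certifies $b_e(x)=1$. For each $e$ there are at most three such $m$.

(3) Every brokered edge has $\Delta_m\ge1$. By (2), the sum of $\Delta_m-1$ over brokered edges is at most $2b(x)$. So at most half of them have $\Delta_m\ge5$.

(4) If $m$ and $l$ lie in different wedges of $e$, then $\partial_m\partial_lb_e\le0$. A positive value, necessarily $1$, thus requires $e$ to be a side of the triangle determined by $m$ and $l$. There are at most three such $e$.

(5) Suppose that $x_m=x_l=1$ and $\partial_m\partial_lb_e\ne0$. By monotonicity, $b_e(x)=1$ and deleting both edges makes $b_e$ vanish. Hence
$$\partial_m\partial_lb_e=1-b_e(x^{m,0})-b_e(x^{l,0}).$$
If this equals $1$, then each deletion alone makes $b_e$ vanish. In that case $e$ has exactly one complete wedge, and $m,l$ lie in the resulting triangle, which leaves six ordered pairs. If it equals $-1$, then $e$ has exactly two complete wedges, one containing $m$ and the other $l$, which leaves eight ordered pairs. The two cases exclude each other. Summing over $e$ proves the claim. ∎

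### C.2. Bounding the brokerage score

The following second-moment calculation is in the tradition of Chatterjee [4]. Lemma 5 takes the place of a bound on the norm of the interactions.

**Lemma 6.** *Let $Z=\sum_mZ_m$, where $Z_m=u_m(X_m-\pi_m)$.*

*(a) If $u_m=\Delta_m\mathbb 1(\Delta_m\le4)$, then $\mathbb E\big[Z^2/(1+b(X))\big]\le C\tau^9$.*

*(b) If $u_m=\Delta_m$ and $\zeta\ge0$, then $\mathbb EZ^2\le11\tau^8Q\min\{d,1/\zeta\}$.*

**Proof.** Only close pairs contribute, and for these $\pi_{ij}=\sigma(\theta_i^\star+\theta_j^\star+\zeta\Delta_{ij})$. Conditioning on $X_{-m}$ shows that, for any $F$ and any $G\ge0$,

$$\mathbb E[ZF]=\sum_m\mathbb E[u_mv_m\,\partial_mF],\qquad\mathbb E[v_mG(X^{m,1})]\le\mathbb E[X_mG(X)].\tag{C.1}$$

Also $\partial_mZ=u_m+\sum_{l\ne m}\partial_mZ_l$. Since $Z_l$ is a function of $x_l$ and $\Delta_l$, we have $\partial_mZ_l=0$ whenever $\Delta_{ml}=0$.

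(a) Put $\phi=1/(1+b)$ and $S=\mathbb E[Z^2\phi]$. We use
$$\partial_m(Z\phi)=Z(x^{m,1})\,\partial_m\phi+\phi(x^{m,0})\,\partial_mZ.$$
If $u_m\ne0$, then $\Delta_m\le4$, so $\phi(x^{m,0})\le5\phi(x^{m,1})$ and $|\partial_m\phi|\le20\phi(x^{m,1})^2$. By (C.1) with $F=Z\phi$,
$$S\le20\,\mathbb E\Big[|Z|\phi^2\sum_mX_mu_m\Big]+5\,\mathbb E\Big[\phi\sum_mX_mu_m^2\Big]+20\sum_{m\ne l}\mathbb E\big[X_m\phi\,|\partial_mZ_l|\big].$$
By Lemma 5(2), the first two terms are at most $60\sqrt S$ and $60$.

In the third term, $|\partial_mZ_l|\le4|\Delta_{ml}|$. Consider a graph with $x_m=1$, $x_l=0$ and $\partial_mZ_l\ne0$. Then $\Delta_l\le4$ for at least one value of $x_m$, so $\Delta_l(x)\le7$ by Lemma 5(4). Adding the edge $l$ therefore multiplies the probability of the graph by at least $\tau^{-9}$ and multiplies $\phi$ by at least $1/8$. It leaves $\Delta_{ml}$ unchanged. Adding the contribution of the graphs with $x_l=1$, we obtain
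$$\mathbb E\big[X_m\phi\,|\partial_mZ_l|\big]\le(4+32\tau^9)\,\mathbb E\big[X_mX_l|\Delta_{ml}|\,\phi\big].$$
Lemma 5(5) now gives $S\le60\sqrt S+60+5760\tau^9$, which proves (a).

(b) We have $v_m\Delta_m\le\min\{d/2,\ e^{2B}\Delta_me^{-\zeta\Delta_m}\}\le\tau^2\min\{d,1/\zeta\}$.

For $|h|\le2B$, the derivative of $t\mapsto t\,(x_l-\sigma(h+\zeta t))$ on $[0,\infty)$ is bounded in absolute value by $1+e^{2B}\zeta te^{-\zeta t}\le\tau^2$. Thus $|\partial_mZ_l|\le\tau^2|\Delta_{ml}|$.

Finally, $\pi_m\ge\tau^{-2}$ for close pairs. Hence $\mathbb E\Delta_m\le\tau^2\,\mathbb E[X_m\Delta_m]$ and $\mathbb E|\Delta_{ml}|\le\tau^4\,\mathbb E[X_mX_l|\Delta_{ml}|]$. By (C.1) with $F=Z$ and Lemma 5,
$$\mathbb EZ^2\le\tau^2\min\{d,1/\zeta\}\,(3\tau^2+8\tau^6)\,\mathbb E\,b(X).$$
Since $b\le Q$, this proves (b). ∎

### C.3. Proof of Theorem 2

We treat both estimators together. For the ordinary estimator, put $w=1$ and $w_m\equiv1$. In all three parts, $w\le1$ and $wd^2\le\lambda$. Condition (C) implies $N\ge8$. We may assume that $\lambda\ge\log N$, and we need only consider graphs with $b(x)\ge1$, because otherwise the bounds are at least one.

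**Step 1: Bounding $K$ and $\mathbf c$.** Let $\theta\in\mathcal B(\theta^\star,1)$. Distant pairs satisfy
$$N^{-\alpha}/(4\tau^2)\le\omega_m\le\tau^2N^{-\alpha},$$
and close pairs satisfy $\omega_m\le w/4$. Lemma 4 with $\nu=\lambda/(4\tau^2)$ and $\bar A=2\tau^2\lambda$ gives $K\le144\tau^6/\lambda$.

By Lemma 5(1), $\|\mathbf c\|_\infty\le(w/4)(2d^2+d^2)\le\lambda$. Since $\Delta_m\le\Delta_m^2$, we also have $\|\mathbf c\|_1\le2W$.

**Step 2: Bounding $\xi$.** For any $y$, Condition (C) gives
$$\sum_{\text{distant}}(y_i+y_j)^2\ge(N-2)\|y\|_2^2-2\sum_in_iy_i^2\ge\frac N4\|y\|_2^2.$$
Consequently,
$$\sum_{\text{close}}\omega_{ij}(y_i+y_j)^2\le\frac\lambda2\|y\|_2^2\le8\tau^2\sum_{\text{distant}}\omega_{ij}(y_i+y_j)^2.$$
Take $y$ to be the minimizer in (A.1). Since $\Delta_m=0$ for distant pairs,
$$W\le2\sum_{\text{close}}\omega_{ij}(\Delta_{ij}-y_i-y_j)^2+2\sum_{\text{close}}\omega_{ij}(y_i+y_j)^2\le16\tau^2\xi.$$
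Pairs with $1\le\Delta_m\le4$ have $\omega_m\ge w/(4\tau^6)$, so $W\ge w\,b(x)/(8\tau^6)$ by Lemma 5(3). Inserting these bounds into (A.2) gives

$$\sup_{\theta\in\mathcal B(\theta^\star,1)}\|H^{-1}z\|_\infty\le C\tau^{14}\Big(\frac{\|z'\|_\infty}{\lambda}+\frac{|z_{N+1}|}{w\,b(x)}\Big).\tag{C.2}$$

**Step 3: Bounding the degree scores.** Let $z$ be the gradient of the objective at $\theta^\star$, so that $z_i=\sum_jw_{ij}(X_{ij}-\pi_{ij})$ for $i\le N$. We split this sum by the type of pair.

- The distant terms are independent, with total variance at most $\tau^2\lambda$. By Bernstein's inequality, their sum exceeds $\tau\sqrt{6\lambda\log N}+\log N$ in absolute value with probability at most $2/N^3$.
- The internal terms contribute at most $wd\le\sqrt\lambda$ in absolute value.
- The bridging terms have weight $w$ and are independent and centered given the internal variables. By Hoeffding's inequality, their sum exceeds $wd\sqrt{(3/2)\log N}$ in absolute value with probability at most $2/N^3$.

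Hence $\|z'\|_\infty\le C\tau\sqrt{\lambda\log N}$ with probability at least $1-4/N^2$.

**Step 4: Bounding the last coordinate.** In part (a), $z_{N+1}/w$ is the sum in Lemma 6(a). By Markov's inequality, $|z_{N+1}|/w\le C\sqrt{\tau^9(1+b(X))/\eta}$ with probability at least $1-\eta$. In part (c), use Lemma 6(b) in the same way.

In part (b), each variable occurs in at most $2d-1$ terms $b_e$, each of which has at most $2d+1$ variables. Thus $\kappa_N\le D_N\le4d^2$. Lemma 5(1) gives $\|\Xi_{N+1}\|_2^2\le3Nd^3$. By Lemma 3, $|z_{N+1}|\le Cd^{5/2}\sqrt{N\log N}$ with probability at least $1-2/N^3$.

**Conclusion.** Insert the bounds of Steps 3 and 4 into (C.2), and apply Lemma 1 with $\epsilon=1$. ∎

### C.4. Proofs of Proposition 2 and Corollary 2

**Proof of Proposition 2.** If $\pi_m\ge q$ for all close $m$ and all $x$, then the close variables stochastically dominate independent Bernoulli$(q)$ variables. Since $b$ is an increasing function of the close variables, it suffices to prove each bound under that product measure.

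(a) Take $q=\tau^{-2}$. Fix one wedge for each close pair, and let $b'\le b$ count the close pairs that are present together with their fixed wedge. Then $\mathbb Eb'=q^3Q$. Each summand shares a variable with at most $6d$ summands, so $\operatorname{Var}b'\le6dq^3Q$. Chebyshev's inequality and $Q\ge d\sqrt{N/2}$ prove the claim.

(b) Take $q=\sigma(-(2+\bar\Delta)B)$. Choose a maximal family of disjoint triples of nodes, each contained in a subpopulation. By maximality, every node belongs to a chosen triple or is a neighbor of a node that does. The family therefore has at least $N/(3d+3)$ members.

The triples form triangles independently with probability $q^3$, and each triangle contributes three brokered edges. The binomial Chernoff bound proves the claim. ∎

**Proof of Corollary 2.** For (a), combine Proposition 2(a) with Theorem 2(a) or (c), taking $\eta=1/\log N$ and using $Q\ge\frac12\sum_i|\mathcal N_i|\ge N$.

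The first claim of (b) follows from Theorem 2(a). If $d\le(\log N)/(7B)$, then Proposition 2(b) applies with $\mu\ge c(B)N^{1/7}/\log N\to\infty$. ∎

## Appendix D. Proof of Theorem 3

**Part (a).** Let $h=\min\{1,\varepsilon_N\}/5$. Under $0$ and $h\mathbf e_1,\dots,h\mathbf e_N$, the edges are independent. Shifting a Bernoulli natural parameter by $h$ gives a Kullback–Leibler divergence of at most $h^2/2$ times the maximum of $\sigma'$ over the shift. Therefore
$$\mathrm{KL}(\mathbb P_{h\mathbf e_i}\|\mathbb P_0)\le\frac{h^2}2\Big(\frac{n_i}4+e\lambda\Big)\le\frac32h^2\lambda\le\frac{\log N}{16}.$$
Apply (F).

**Part (b).** Suppose that $d\mathbb P'/d\mathbb P\propto e^{-tU}$ with $U\ge0$. The normalizing constant is at most one, so

$$\sum_x\min\{\mathbb P(x),\mathbb P'(x)\}\ge\mathbb E\,e^{-tU}.\tag{D.1}$$

Take $U=b$. By assumption, the right-hand side is bounded away from zero along a subsequence. No test can then separate the two distributions with vanishing error, so no estimator is consistent under both.

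**Part (c).** The subgraph $G$ on a subpopulation of size $n$ has probability proportional to $e^{16U(G)}$. Here $U(G)$ counts the *free* edges, that is, the edges in no triangle of $G$. Comparison with a balanced complete bipartite graph gives
$$\mathbb P(U<n^2/5)\le2^{n^2/2}\,e^{4-4n^2/5}.$$

Now suppose that $U(G)\ge n^2/5$ and that $G$ contains a triangle. Let $F_i$ be the set of nodes joined to $i$ by a free edge. No edge of $G$ lies inside any $F_i$, and some node $j$ has $|F_j|\ge2n/5$. The sets $F_i$ of the three nodes of a triangle are pairwise disjoint, so some node $i$ has $|F_i|\le n/3$.

We use a symmetrization in the manner of Zykov [23]: delete all edges at $i$ and join $i$ to $F_j\setminus\{i\}$. No triangle is created, so $U$ increases by at least $n/15-1$. Each resulting graph has at most $n2^n$ preimages. Hence, for large $n$,
$$\mathbb P(G\text{ contains a triangle})\le2^{n^2/2}e^{4-4n^2/5}+n2^ne^{16-16n/15}\le e^{-n/3}.$$
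A union bound over the subpopulations gives $\mathbb P(b(X)>0)\le N^{-1/3}$ for large $N$.

**Part (d).** Arrange $N=k^2n$ nodes in a $k\times k$ array of cells of size $n=\lceil12\log k\rceil$. Let the rows and columns be the subpopulations. Then $d\le2kn=O(\sqrt{N\log N})$, and for $k\ge3$ every pair has at least $2n$ wedges.

In particular, all pairs are close, so $\mathbb P_0$ is uniform. Let $U$ be the number of edges that are not brokered. Then
$$\mathbb P_0(U>0)\le N^2(3/4)^{2n}\to0.$$
For $\theta'=(-\frac12,\dots,-\frac12,1)\in\Theta_+$, we have $d\mathbb P_{\theta'}/d\mathbb P_0\propto e^{-U}$. By (D.1), the total variation distance between $\mathbb P_0$ and $\mathbb P_{\theta'}$ tends to zero. The two-point argument of Le Cam [19] shows that no estimator is consistent under both. ∎

## References

1. Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. *J. Roy. Statist. Soc. B* **36**.
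2. Besag, J. (1975). Statistical analysis of non-lattice data. *The Statistician* **24**.
3. Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
4. Chatterjee, S. (2007). Estimation in spin glasses: a first step. *Ann. Statist.* **35**.
5. Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Ann. Statist.* **41**.
6. Chatterjee, S., Diaconis, P. and Sly, A. (2011). Random graphs with a given degree sequence. *Ann. Appl. Probab.* **21**.
7. Chazottes, J.-R., Collet, P., Külske, C. and Redig, F. (2007). Concentration inequalities for random fields via coupling. *Probab. Theory Related Fields* **137**.
8. Dagan, Y., Daskalakis, C., Dikkala, N. and Kandiros, A. V. (2021). Learning Ising models from one or multiple samples. *STOC*. arXiv:2004.09370.
9. Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.
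10. Feng, Q., Jin, J., Tian, Y. and Yan, T. (2026). Subgraph counting estimation for the $\beta$-model in sparse networks. arXiv:2607.05273.
11. Ghosal, P. and Mukherjee, S. (2020). Joint estimation of parameters in Ising model. *Ann. Statist.* **48**.
12. Hillar, C. J., Lin, S. and Wibisono, A. (2012). Inverses of symmetric, diagonally dominant positive matrices and applications. arXiv:1203.6812.
13. Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* **24**.
14. Külske, C. (2003). Concentration inequalities for functions of Gibbs fields with application to diffraction and random Gibbs measures. *Comm. Math. Phys.* **239**.
15. Lovász, L. (1966). On decomposition of graphs. *Studia Sci. Math. Hungar.* **1**.
16. Miles, J. and Bhattacharya, S. (2026). Inference in high-dimensional logistic regression under tensor network dependence. arXiv:2603.20082.
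17. Mukherjee, S., Niu, Z., Halder, S., Bhattacharya, B. B. and Michailidis, G. (2024). High dimensional logistic regression under network dependence. *J. Mach. Learn. Res.* **25**.
18. Mukherjee, S., Sen, A. and Wu, Q. (2026). Joint parameters estimation in cubic tensor model. arXiv:2607.29619.
19. Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1**.
20. Stewart, J. R. (2024). Rates of convergence and normal approximations for estimators of local dependence random graph models. arXiv:2404.11464.
21. Stewart, J. R. and Schweinberger, M. (2020). Pseudo-likelihood-based $M$-estimation of random graphs with dependent edges and parameter vectors of increasing dimension. arXiv:2012.07167.
22. Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
23. Zykov, A. A. (1949). On some properties of linear complexes. *Mat. Sbornik* **24**.
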